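\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath, amsfonts}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\bfp}{\mathbb{F}_p}
\newcommand{\lr}{\longrightarrow}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\psl}{\mathrm{PSL}}
\newcommand{\pgl}{\mathrm{PGL}}
\newcommand{\psp}{\mathrm{PSp}}

\begin{document}
\baselineskip=15.5pt
\title[Twisted conjugacy classes]{Twisted conjugacy classes in abelian extensions: an elementary approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A group has the $R_\infty$-property if each of its automorphisms has infinitely many twisted conjugacy classes. Mubeena and Sankaran proved this property for abelian extensions of torsion-free non-elementary hyperbolic groups, of $\SL(n,\bz)$, $\Sp(2n,\bz)$ and related groups, and of fundamental groups of hyperbolic manifolds of finite volume. We derive their theorem from two direct arguments: a count in finite quotients and an estimate in a Cayley graph. No group is assumed to have the $R_\infty$-property. We use no $\mathbb{R}$-trees, no strong rigidity, no Hopf property and no classification of automorphisms.
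\end{abstract}
\maketitle

\section{Introduction}

Let $\phi$ be an automorphism of a group $\Gamma$. Elements $x,y\in\Gamma$ are {\it $\phi$-twisted conjugate} if $y=gx\phi(g)^{-1}$ for some $g\in\Gamma$. The number of equivalence classes is the {\it Reidemeister number} $R(\phi)$, and $\Gamma$ has the {\it $R_\infty$-property} if $R(\phi)=\infty$ for all $\phi$. These notions come from fixed point theory, and the search for groups with this property goes back to Fel'shtyn and Hill \cite{fh}. Our purpose is to give a simpler proof of the following theorem of Mubeena and Sankaran \cite{ms}.

\begin{theorem}\label{main}
Let $1\to A\to\Lambda\to\Gamma\to 1$ be exact, with $A$ abelian. Then $\Lambda$ has the $R_\infty$-property if $\Gamma$ is one of the following:\\
(i) a torsion-free non-elementary hyperbolic group;\\
(ii) $\SL(n,\bz)$, $\psl(n,\bz)$, $\pgl(n,\bz)$, $\Sp(2n,\bz)$ or $\psp(2n,\bz)$, with $n\geq 2$;\\
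(iii) a non-central normal subgroup of $\SL(n,\bz)$, with $n\geq 3$;\\
(iv) the fundamental group of a complete finite-volume Riemannian manifold of constant negative curvature.
\end{theorem}

The substance of the theorem is the $R_\infty$-property of $\Gamma$ itself. In case (i), the proof in \cite{ms} quotes it from Levitt and Lustig \cite{ll}, who use the theory of group actions on $\mathbb{R}$-trees. In case (iv) it quotes a relatively hyperbolic analogue, for which a complete proof is given in \cite{ends}. There are more recent proofs by invariant quasimorphisms \cite[Appendix B]{ends} and by Delzant's lemma \cite{sv}. These first need an isometric action of $\langle\mathrm{Inn}(\Gamma),\phi\rangle$ on a hyperbolic space, which for general $\Gamma$ comes from the theory of splittings. Cases (ii) and (iii) are obtained in \cite{ms} from the classification of the automorphisms of $\SL(n,\bz)$, strong rigidity and the result of \cite{fg} on $\Sp(2n,\bz)$. The later, uniform treatment of lattices in \cite{ms2} rests on strong rigidity and the Borel density theorem.

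We replace these by two arguments. In \S3 we reduce modulo a prime $p$ and show that a determinant separates $(p-1)/2$ twisted classes in a Sylow normalizer. This gives (ii) and (iii). In \S4 we show that, for suitable $w,c\in\Gamma$ and large $j$, the map $x\mapsto w^jc\,\phi(x)$ moves every vertex of a hyperbolic Cayley graph a long way. This gives (i) and (iv). The standard facts we need are stated in \S2 and at the start of \S3. The proof of Theorem \ref{main} is assembled in \S5, where two further results are quoted to check hypotheses: the groups in (iii) are finitely generated, and the groups in (iv) act acylindrically on a hyperbolic Cayley graph.

\section{Preliminaries}

Write $\iota_c$ for the automorphism $x\mapsto cxc^{-1}$. Right multiplication by $c$ carries $\iota_c\phi$-twisted classes to $\phi$-twisted classes, so $R(\iota_c\phi)=R(\phi)$. If $\phi$ induces an automorphism $\bar\phi$ of a quotient group, then $R(\bar\phi)\leq R(\phi)$.

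The following lemma is Landau's argument \cite{landau}. It was applied to twisted conjugacy in finite quotients by Jabara \cite{jabara}; see also \cite{troitsky}.

\begin{lemma}\label{landau}
For each $r$ there is a number $b(r)$ with the following property. If $\alpha$ is an automorphism of a finite group $Q$ with $R(\alpha)\leq r$, then $R(\alpha|H)\leq b(r)$ for every $\alpha$-invariant subgroup $H$.
\end{lemma}

\begin{proof}
The twisted classes are the orbits of an action of $Q$ on itself. If $c_1\leq\dots\leq c_s$ are the orders of the corresponding stabilizers, then $\sum 1/c_i=1$ and $s\leq r$. There are only finitely many such sequences, since $c_i\leq r/(1-\sum_{j<i}1/c_j)$. Let $b(r)$ be the largest term of any of them. Stabilizers for the twisted action of $H$ on itself are subgroups of those for $Q$. So every twisted class of $H$ has at least $|H|/b(r)$ elements.
\end{proof}

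Now let $X$ be a Gromov hyperbolic Cayley graph of $\Gamma$, for a possibly infinite generating set. Put $(x|y)_o=\frac12(d(o,x)+d(o,y)-d(x,y))$. Fix $\delta\geq1$ such that
\begin{equation}\label{four}
(x|y)_o\geq\min\{(x|z)_o,(z|y)_o\}-\delta
\end{equation}
for all points, and such that triangles are $\delta$-thin: the points of $[o,x]$ and $[o,y]$ at the same distance $t\leq(x|y)_o$ from $o$ are at most $\delta$ apart. Each side of a geodesic triangle (resp.\ quadrilateral) is then within $\delta$ (resp.\ $2\delta$) of the union of the others.

We say that $g\in\Gamma$ {\it moves} $x$ by $d(x,gx)$. The number $\|g\|=\lim d(x,g^mx)/m$ is a conjugacy invariant, and $d(x,g^mx)\geq m\|g\|$ for all $x$ and $m\geq1$. If $\|g\|>0$, then $g$ is {\it loxodromic}. Fix $L\geq1$. The symbol $O(r)$ denotes a quantity of absolute value at most $Cr$, where, unless stated otherwise, $C$ depends only on $\Gamma$, $X$ and $L$. We recall three facts.

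\begin{enumerate}
\item[(H1)] Let $r\geq1$. If the corresponding endpoints of two geodesics are at most $r$ apart, then points at the same signed distance from their midpoints are $O(r)$ apart. In particular, if $g$ moves $x$ and $y$ by at most $r$, it moves every point of $[x,y]$ by $O(r)$.
\item[(H2)] Every $g$ moves some point by $\|g\|+O(1)$.
\item[(H3)] An $L$-bi-Lipschitz bijection $f$ of the vertex set satisfies $(fx|fy)_{fo}\geq L^{-1}(x|y)_o-O(1)$.
\end{enumerate}
The first follows from the property of quadrilaterals above, and the second is \cite[Chapter 10, Proposition 6.4]{cdp}. The third follows from the stability of quasi-geodesics \cite[III.H.1.7]{bh}, because $(x|y)_o=d(o,[x,y])+O(1)$.

The action on $X$ is {\it acylindrical} if for each $e$ there are $R,M$ such that, whenever $d(x,y)\geq R$, at most $M$ elements move both $x$ and $y$ by at most $e$. In that case, if $\Gamma$ is torsion-free, the following hold.

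\begin{enumerate}
\item[(A1)] There is an $\varepsilon>0$ such that $\|g\|\geq\varepsilon$ for all loxodromic $g$.
\item[(A2)] The centralizer $C(g)$ of a loxodromic $g$ is cyclic. It is also malnormal: if $a\neq1$ and $hah^{-1}$ both lie in $C(g)$, then so does $h$.
\end{enumerate}
Both are classical for hyperbolic groups. In general see \cite[Lemma 2.2]{bowditch} and \cite[Lemma 6.5, Corollary 6.6]{dgo}, recalling that a torsion-free virtually cyclic group is cyclic. By (A1), an error $O(1)$ can be absorbed into $O(\|g\|)$ when $g$ is loxodromic.

\section{The $R_\infty$-property for special linear and symplectic groups}

Let $p\geq5$ be prime and let $S$ be $\psl(n,\bfp)$ or $\psp(2n,\bfp)$, where $n\geq2$ and the symplectic form has an antidiagonal matrix. Then $S$ is a non-abelian simple group, and its upper unitriangular matrices form a Sylow $p$-subgroup $P$. The centre of $P$ consists of the matrices $I+cE$, $c\in\bfp$, where $E$ is the matrix unit in the top right corner (see \cite[\S3.3]{gls}). The element $d_t=\mathrm{diag}(t,1,\dots,1,t^{-1})$ of $S$ normalizes $P$, and conjugation by it multiplies $c$ by $t^2$.

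\begin{theorem}\label{linear}
Suppose that $\Gamma$ is finitely generated and maps onto such a group $S$ for infinitely many primes $p$. Then every extension $\Lambda$ of $\Gamma$ by an abelian group $A$ has the $R_\infty$-property.
\end{theorem}

\begin{proof}
Suppose that an automorphism $\phi$ of $\Lambda$ has $R(\phi)=r<\infty$, and take one of these primes. Every epimorphism $\Lambda\to S$ kills $A$, whose image is abelian and normal. So there are only finitely many such epimorphisms. The intersection $K$ of their kernels is characteristic in $\Lambda$. The group $Q=\Lambda/K$ is a subdirect product of finitely many copies of the non-abelian simple group $S$, so $Q\cong S^k$ for some $k\geq1$.

The automorphism $\alpha$ of $Q$ induced by $\phi$ has $R(\alpha)\leq r$. By Sylow's theorem, after composing $\alpha$ with an inner automorphism we may assume that it preserves $P^k$. Then it preserves the normalizer $H$ of $P^k$, and it acts linearly on the centre $Z\cong\bfp^k$ of $P^k$. Consider the homomorphism
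\[
\chi:H\lr\bfp^\times,\qquad \chi(h)=\det(\iota_h|Z).
\]
Since $\iota_{\alpha(h)}=\alpha\iota_h\alpha^{-1}$, we have $\chi\circ\alpha=\chi$. Hence $\chi$ is constant on the twisted classes of $\alpha|H$. As $\chi(d_t,1,\dots,1)=t^2$, Lemma \ref{landau} gives
\[
(p-1)/2\leq R(\alpha|H)\leq b(r).
\]
This fails for large $p$.
\end{proof}

\section{The $R_\infty$-property for groups with a hyperbolic Cayley graph}

Throughout this section $\Gamma$ is torsion-free, acts acylindrically on its hyperbolic Cayley graph $X$, and contains two non-commuting loxodromic elements.

\begin{theorem}\label{hyperbolic}
If an automorphism $\phi$ of $\Gamma$ is $L$-bi-Lipschitz for the metric of $X$, then $R(\phi)=\infty$.
\end{theorem}

We first show that two non-commuting elements of comparable translation length determine a point of $X$, up to a controlled error. Uniqueness comes from the commutator argument of Bestvina \cite{bestvina} and Paulin \cite{paulin}; compare also \cite{bhow}.

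\begin{lemma}\label{unique}
Let $g$ be loxodromic and $h\notin C(g)$. If both $g$ and $h$ move both $x$ and $y$ by at most $r$, where $r\geq1$, then $d(x,y)=O(r)$.
\end{lemma}

\begin{proof}
Let $R,M$ be the acylindricity constants for $8\delta$. Put $s=Mr$, and let $\gamma:[0,D]\to X$ be a geodesic from $x$ to $y$. We show that $D<5s+R$.

Suppose that $a\in\Gamma$ moves $x$ and $y$ by at most $s$. Put $\tau_a=d(x,ay)-D$, so that $|\tau_a|\leq s$. Both $(x|ax)_{ay}$ and $(y|ay)_x$ are at least $D-s$. By thinness, for $s\leq t\leq D-2s$ both $a\gamma(t)$ and $\gamma(t+\tau_a)$ are within $\delta$ of the point of $[x,ay]$ at distance $t+\tau_a$ from $x$. Thus $a$ shifts this part of $\gamma$ by $\tau_a$, with error at most $2\delta$.

This applies to $h$ and to $g^i$ for $0\leq i\leq M$. So each of the $M+1$ commutators $g^{-i}h^{-1}g^ih$ moves $\gamma(t)$ by at most $8\delta$ for $2s\leq t\leq D-3s$. If $D\geq5s+R$, two of them coincide. Then $h$ commutes with a non-trivial power of $g$, contrary to (A2).
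\end{proof}

Existence depends on the familiar fact that $[x,g^Nx]$ follows the axis of $g$.

\begin{lemma}\label{axis}
Let $g$ be loxodromic, $x\in X$ and $N>(12\delta+4)/\varepsilon$. Then $g$ moves by $O(\|g\|)$ every point of $[x,g^Nx]$ within $N\|g\|/2$ of the midpoint. The implied constant is independent of $N$.
\end{lemma}

\begin{proof}
By (H2), $g$ moves some point $y$ by $O(\|g\|)$. Let $Y$ be the union of all geodesics with endpoints in $\langle g\rangle y$. It is $g$-invariant, $g$ moves its points by $O(\|g\|)$, and any geodesic with endpoints in $Y$ stays within $2\delta$ of $Y$.

Choose $q\in Y$ with $d(x,q)\leq d(x,Y)+1$, and put $x'=g^Nx$, $q'=g^Nq$. A point of $[x,q]$ within $4\delta$ of $Y$ is within $4\delta+1$ of $q$. Hence a point of $[q,q']$ within $2\delta$ of $[x,q]$ is within $6\delta+1$ of $q$. The same holds for $[x',q']$ and $q'$. Since $d(q,q')\geq N\|g\|>12\delta+4$, the quadrilateral $x,q,q',x'$ shows that $q,q'$ are within $O(1)$ of points $p,p'$ of $[x,x']$.

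Now $d(x,p)=d(x',p')+O(1)$ and $d(p,p')\geq N\|g\|-O(1)$. So the points in the statement are within $O(1)$ of the segment between $p$ and $p'$. Apply (H1) to this segment.
\end{proof}

The next lemma is in the spirit of the Lyndon--Sch\"utzenberger theorem \cite{lysc} on products of powers in free groups. See \cite{bv} for related estimates in hyperbolic groups.

\begin{lemma}\label{exist}
There is an $N\geq1$, depending only on $\Gamma,X,L$, with the following property. Let $u,v$ be non-commuting loxodromic elements with $L^{-1}\leq\|v\|/\|u\|\leq L$. Then $w=u^Nv^N$ is loxodromic, and some vertex is moved by $O(\|w\|)$ by each of $u,v,w$.
\end{lemma}

\begin{proof}
Let $N$ be as in Lemma \ref{axis} and put $\mu=\min\{\|u\|,\|v\|\}$. Choose $x$ with $d(x,wx)=\|w\|+O(1)$, and put $y=v^Nx$. Compare the geodesics
\[
[x,y]=[x,v^Nx]\qquad\text{and}\qquad[wx,y]=[u^Ny,y].
\]
Both have length at least $N\mu$. Let $z,z'$ be the two points of the first at distance $N\mu/2$ from its midpoint. By Lemma \ref{axis}, $v$ moves them by $O(\mu)$, and $u$ moves the corresponding points of the second geodesic by $O(\mu)$. By (H1), both $u$ and $v$ move $z$ and $z'$ by $O(\mu+\|w\|)$. Lemma \ref{unique} gives
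\[
N\mu=d(z,z')\leq C(\mu+\|w\|),
\]
with $C$ independent of $N$. Fix $N\geq2C$. Then $\|w\|\geq\mu>0$, so $u$ and $v$ move a vertex nearest to $z$ by $O(\|w\|)$. So does $w$, since $N$ is now fixed.
\end{proof}

As in \cite{ll}, the twisted classes will be produced by inserting a high power.

\begin{proof}[Proof of Theorem \ref{hyperbolic}]
Choose a loxodromic $u$. By (A2) there is a $c\in\Gamma$ such that $v=c\phi(u)c^{-1}$ does not commute with $u$: take $c=1$ if $\phi(u)\notin C(u)$, and any $c\notin C(u)$ otherwise. Put $\theta=\iota_c\phi$, and let $w=u^Nv^N$ be as in Lemma \ref{exist}. By (A2), $w$ commutes with neither $u$ nor $v$. We may also assume that $\theta(w)\notin C(w)$. Indeed, if $\theta(w)\in C(w)$, replace $c$ by $vc$. This does not change $v$ or $w$, and $v\theta(w)v^{-1}\notin C(w)$ by (A2).

Thus $w$ commutes with neither $u$ nor $\theta^{-1}(w)$. By (A2) again, each of these two elements commutes with $w^jvw^{-j}$ for at most one $j$. So for all large $j$,
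\begin{equation}\label{noncomm}
\text{neither $w$ nor $w^jvw^{-j}$ commutes with $u$ or with $\theta^{-1}(w)$.}
\end{equation}
For such a $j$, define
\[
f(x)=w^jc\,\phi(x),\qquad\psi=\iota_{w^j}\theta.
\]
Then $f$ is an $L$-bi-Lipschitz bijection of the vertex set, and $f(gx)=\psi(g)f(x)$.

Suppose that $R(\phi)<\infty$. Then there is a $\beta$ such that every twisted class contains an element of length at most $\beta$. Since $d(z,fz)$ is the length of $z^{-1}w^jc\,\phi(z)$, some vertex $z$ satisfies
\begin{equation}\label{fixed}
d(z,fz)\leq\beta,\qquad d(z,f^{-1}z)\leq L\beta.
\end{equation}
We show that this forces $j$ to be bounded. From now on, implied constants may depend on $\beta$, but not on $j$ or on the index $k$ below.

For $k\in\bz$ let $u_k,v_k,w_k$ be the images of $u,v,w$ under $\psi^k$, and put $\ell_k=\|w_k\|\geq\varepsilon$. We have
\[
w_k=u_k^Nv_k^N,\qquad u_{k+1}=w_k^jv_kw_k^{-j}.
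\]
The automorphisms $\psi^{\pm1}$ multiply translation lengths by at most $L$. So $\ell_{k\pm1}\leq L\ell_k$, and $\|v_k\|=\|u_{k+1}\|$ is within a factor $L$ of $\|u_k\|$. By Lemma \ref{exist} there is a vertex $o_k$ which $u_k,v_k,w_k$ move by $O(\ell_k)$. Put $D_k=d(o_k,o_{k+1})$. We claim that
\[
\text{(a) } d(fo_k,o_{k+1})=O(\ell_k),\quad
\text{(b) } j\ell_k=O(D_k+\ell_k),\quad
\text{(c) } (o_{k-1}|o_{k+1})_{o_k}=O(\ell_k).
\]
In words, $f$ shifts the sequence $(o_k)$, whose steps are long and backtrack little.

(a) Both $u_{k+1}$ and $v_{k+1}$ move both $fo_k$ and $o_{k+1}$ by $O(\ell_k)$. Apply Lemma \ref{unique}.

(b) Put $o_k'=w_k^jo_k$. Since $d(o_k',u_{k+1}o_k')=d(o_k,v_ko_k)$, we see that
\begin{equation}\label{sides}
\text{$w_k$ moves $o_k,o_k'$ by $O(\ell_k)$, and $u_{k+1}$ moves $o_k',o_{k+1}$ by $O(\ell_k)$.}
\end{equation}
So $u_{k+1}$ moves $o_k$ by at most $2D_k+O(\ell_k)$. It does not commute with $w_k$, because $v$ does not commute with $w$. Lemma \ref{unique} gives $j\ell_k\leq d(o_k,o_k')=O(D_k+\ell_k)$.

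(c) The geodesic $[o_k,o_{k+1}]$ lies within $\delta$ of $[o_k,o_k']\cup[o_k',o_{k+1}]$. By \eqref{sides} and (H1), each of its points is moved by $O(\ell_k)$ by one of $w_k,u_{k+1}$. Likewise each point of $[o_k,o_{k-1}]$ is moved by $O(\ell_k)$ by one of $w_{k-1},u_k$. By thinness, both statements hold on the initial segment $J$ of $[o_k,o_{k+1}]$ of length $(o_{k-1}|o_{k+1})_{o_k}$. Since $\psi^{-1}(w)=\theta^{-1}(w)$, applying $\psi^k$ to \eqref{noncomm} shows that none of the four pairs in $\{w_k,u_{k+1}\}\times\{w_{k-1},u_k\}$ commutes. By Lemma \ref{unique}, $J$ is covered by four sets of diameter $O(\ell_k)$. This proves the claim.

Now choose $k\in\bz$ for which the integer $d(z,o_k)$ is least. Then
\[
(z|o_k)_{o_{k-1}}\geq D_{k-1}/2,\qquad (z|o_k)_{o_{k+1}}\geq D_k/2.
\]
Apply $f$ to the first inequality and $f^{-1}$ to the second. By (H3), (a) and \eqref{fixed},
\[
(z|o_{k+1})_{o_k}\geq\frac{D_{k-1}}{2L}-O(\ell_k),\qquad
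(z|o_{k-1})_{o_k}\geq\frac{D_k}{2L}-O(\ell_k).
\]
By \eqref{four} and (c), it follows that $\min\{D_{k-1},D_k\}=O(\ell_k)$. Then (b), for $k-1$ or for $k$, gives $j=O(1)$. This is a contradiction for large $j$.
\end{proof}

We end the section with a well-known fact, which follows quickly from Lemma \ref{exist}.

\begin{lemma}\label{normal}
Every abelian normal subgroup $B$ of $\Gamma$ is trivial.
\end{lemma}

\begin{proof}
Let $1\neq b\in B$. By (A2), $b$ cannot commute with both of two non-commuting loxodromic elements. So $b\notin C(g)$ for some loxodromic $g$, and then $bg^{-1}b^{-1}\notin C(g)$. By Lemma \ref{exist}, the element $w=g^Nbg^{-N}b^{-1}$ of $B$ is loxodromic. All its conjugates lie in $B\subset C(w)$. By (A2), $\Gamma=C(w)$ is cyclic, a contradiction.
\end{proof}

\section{Proof of the main theorem}

\noindent{\it Proof of Theorem \ref{main}:}
(i) Let $X$ be the Cayley graph for a finite generating set. The action is acylindrical because balls contain finitely many vertices. Every non-trivial element is loxodromic \cite[III.$\Gamma$.3.10]{bh}, $\Gamma$ is non-abelian, and every automorphism is bi-Lipschitz. So $\Gamma$ has the $R_\infty$-property by Theorem \ref{hyperbolic}.

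Let $\phi$ be an automorphism of $\Lambda$. The images of $\phi(A)$ and $\phi^{-1}(A)$ in $\Gamma$ are abelian and normal, hence trivial by Lemma \ref{normal}. So $\phi(A)=A$. Thus $\phi$ induces an automorphism $\bar\phi$ of $\Gamma$, and $R(\phi)\geq R(\bar\phi)=\infty$.

(ii) These groups are finitely generated. The group $\SL(n,\bfp)$ is generated by elementary matrices and $\Sp(2n,\bfp)$ by symplectic transvections, and these generators lift to $\bz$. So reduction modulo $p$ maps $\SL(n,\bz)$ and $\psl(n,\bz)$ onto $\psl(n,\bfp)$, and it maps $\Sp(2n,\bz)$ and $\psp(2n,\bz)$ onto $\psp(2n,\bfp)$. For the infinitely many primes $p\equiv1\pmod{2n}$, the element $-1$ is an $n$-th power in $\bfp$, so the image of $\pgl(n,\bz)$ in $\pgl(n,\bfp)$ is also $\psl(n,\bfp)$. Theorem \ref{linear} applies in each case.

(iii) For $n\geq3$, a non-central normal subgroup of $\SL(n,\bz)$ has finite index. This is classical \cite{mennicke}, and is also a special case of \cite[Theorem 8.1.2]{zimmer}. We use it only to know that $\Gamma$ is finitely generated. A non-scalar matrix in $\Gamma$ stays non-scalar modulo all large primes $p$. The image of $\Gamma$ in the simple group $\psl(n,\bfp)$ is then normal and non-trivial, so it is the whole group. Theorem \ref{linear} applies again.

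(iv) Let $m\geq2$ be the dimension of the manifold. The group $\Gamma$ is torsion-free. If the manifold is compact or $m=2$, then $\Gamma$ falls under (i). Otherwise let $P_1,\dots,P_s$ be the cusp subgroups, and let $\Sigma$ be the union of the $P_i$ with a finite generating set of $\Gamma$. The group $\Gamma$ is hyperbolic relative to the $P_i$ \cite{farb}. Consequently the Cayley graph $X$ for $\Sigma$ is hyperbolic, the action on it is acylindrical \cite[Proposition 5.2]{osin2}, and every element not conjugate into some $P_i$ is loxodromic on $X$ \cite[Corollary 4.20]{osin1}. Being a lattice, $\Gamma$ contains two hyperbolic isometries of $\mathbb{H}^m$ with different axes. These do not commute, so the hypotheses of \S4 hold.

Each $P_i$ is virtually $\bz^{m-1}$. Since $m-1\geq2$, every subgroup of $\Gamma$ which is virtually $\bz^{m-1}$ is parabolic, and so is conjugate into a cusp subgroup \cite[Chapters 5 and 12]{ratcliffe}. Hence any automorphism of $\Gamma$, and its inverse, maps $\Sigma$ to a bounded subset of $X$. So every automorphism is bi-Lipschitz, and Theorem \ref{hyperbolic} and Lemma \ref{normal} finish the proof as in (i). \hfill$\square$

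\begin{remark}{\em
The group $A$ is assumed countable in \cite{ms}; this was not needed. The proof also works for solvable $A$, since a group with no non-trivial abelian normal subgroup has no non-trivial solvable one.}
\end{remark}

\end{document}
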